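\documentclass[11pt]{article}
\begin{document}
\begin{center}
{\LARGE \bf Is the Anomalous Acceleration of Pioneer 10 Real?\\
A Parallax Test with Doppler Data Alone}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Pioneer anomaly was reported as an {\it apparent} acceleration. The
spacecraft had no ranging, and a frequency drift in the signal gives the same
Doppler trend as a force. Here we show that Doppler data alone can separate the
two. If a shift of the signal is fitted as a force, the spacecraft is misplaced,
and the Earth's motion turns this error into annual and half-year terms. We
derive the equations for their amplitudes and obtain lower bounds that hold for
every choice of the fitted initial state. For Pioneer 10 in 1987--1998, a shift
that grows in proportion to distance and mimics an acceleration $d$ forces a
combined amplitude of at least $1.35\,|d|$. Published analyses indicate an
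amplitude of no more than about $2\times10^{-8}$ cm s$^{-2}$. With this ceiling
$|d|\le1.5\times10^{-8}$ cm s$^{-2}$, or 17\% of the anomaly. The limit is 26\%
if arbitrary sideways forces are allowed. No thermal model is used. The ceiling
is taken from published summaries, and we have not reduced the tracking data
again.
\end{abstract}

\section{Introduction}

The Doppler data from Pioneer 10 and 11 drift slowly toward the blue
\cite{a98}. Turyshev et al.\ \cite{t99} expressed the drift of Pioneer 10
between 1987 and 1998 as an apparent sunward acceleration of about
$7.5\times10^{-8}$ cm/s$^2$, and noted an unexplained annual term. After
correction for known biases the standard value became
$a_P=(8.74\pm1.33)\times10^{-8}$ cm/s$^2$ \cite{a02}. Thermal recoil is now the
accepted cause. The evidence is that the computed recoil has the right size and
decays in the right way. That the spacecraft actually lost the corresponding
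speed has not, to our knowledge, been shown from their tracking.

In this paper we supply such a test. We first find the periodic terms that a
misplaced trajectory leaves in a Doppler fit. We then bound them from below when
part of the drift arises in the signal, and compare the bounds with the
published fits. We do not improve the numerical value of $a_P$. What we add is a
limit on how much of it can be merely apparent.

\section{Study of the periodic terms}

\subsection{The earlier studies of the drift.}

Ref.~\cite{t99} tried several models in which clocks, reference frequencies or
light times drift. These fitted the Pioneer 10 Doppler data, and were rejected
with the help of Galileo and Ulysses. Such an argument does not reach an effect
peculiar to the Pioneers or to the outer solar system. Explanations based on the
signal or on clocks have continued to appear \cite{ranada,kopeikin}.

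The longer record of 1979--2002 favors a decaying acceleration \cite{t11}, and
thermal models reproduce most or all of it
\cite{rievers,francisco,t12,modenini}. The finite-element model of the Jet
Propulsion Laboratory (JPL) gives about 80\% of the Doppler value, with an
uncertainty of 26\% of $a_P$ \cite{t12}. The model of Ref.~\cite{modenini}
needs no remainder and has a formal error near 4\%. These figures depend on the
optical properties assumed for surfaces that cannot be inspected.

The annual term has been attributed to errors in the orbit solution
\cite{a02,olsen}, and periodic residuals, including a half-year term, were
studied in Ref.~\cite{levy}. The geometry that we use is also known. The motion
of the observer puts angular information into Doppler data \cite{hamilton}, and
our half-year term is the timing parallax of pulsar astronomy \cite{backer}.
The new elements are the amplitude equations (\ref{E2}) and (\ref{E1}) and the
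limits that follow from them.

\subsection{The signal of a misplaced spacecraft.}

Let the spacecraft have heliocentric polar coordinates $(r,\theta)$ in the
ecliptic, and put $h=r^2\dot\theta$. Let the Earth move on a circle of radius
$R$ with angular velocity $\omega$, and let $\psi$ be its longitude minus
$\theta$. The geocentric distance is
\begin{equation}
\rho=r-R\cos\psi+\frac{R^2}{2r}\sin^2\psi+O(R^3/r^2).
\label{rho}
\end{equation}
We allow for three unknown functions, which vary little within a year:

i) $a(t)$, a true acceleration toward the Earth, such as thermal recoil;

ii) $b(t)$, a true acceleration perpendicular to the line of sight, in the
ecliptic, that is missing from the model;

iii) $\sigma(t)$, a blue shift of the signal that is missing from the model. We
express it as a velocity, so that the measured range rate is $\dot\rho-\sigma$.

The analyst ignores $b$ and $\sigma$, and fits an initial state and a
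line-of-sight acceleration $a_{\rm fit}(t)$ that reproduce the data. Let
$\delta$ denote true minus fitted values. Agreement with the data means
$\delta\dot\rho=\sigma$. From Eq.~(\ref{rho}),
\begin{equation}
\delta\rho=\delta r\left(1-\frac{R^2}{4r^2}+\frac{R^2}{4r^2}\cos2\psi\right)
-R\,\delta\theta\,\sin\psi+\dots
\label{drho}
\end{equation}
Let $X$ and $Y$ be the annual means of $\delta r$ and $\delta\theta$. The mean
part of Eq.~(\ref{drho}) gives $\dot X=\sigma$. Its periodic part must vanish,
and so
\begin{equation}
\delta r=X+RY\sin\psi-\frac{R^2X}{4r^2}\cos2\psi .
\label{dr}
\end{equation}
In the radial equation of motion the tidal and centrifugal terms involve rates
far below $\omega$; for example $GM_\odot/(r^3\omega^2)=(R/r)^3$. Hence
$\delta\ddot r=a_{\rm fit}-a$ to leading order. Differentiating Eq.~(\ref{dr})
twice, we find
\begin{equation}
a_{\rm fit}=a+\dot\sigma-A_1\sin\psi+A_2\cos2\psi,\qquad
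A_1=\omega^2R\,Y,\quad A_2=\frac{\omega^2R^2}{r^2}\,X .
\label{afit}
\end{equation}
The first two terms express the familiar ambiguity between a force and a drift.
The last two remove it. If the analyst instead holds the acceleration smooth and
fits only the maneuvers, these two terms appear in the slope of the residuals
between maneuvers.

\subsection{The equations for the two amplitudes.}

The relation $\dot X=\sigma$ gives at once
\begin{equation}
\frac{d}{dt}\left(r^2A_2\right)=\omega^2R^2\,\sigma .
\label{E2}
\end{equation}
For $A_1$ we use the angular momentum. The outward unit vector along the line of
sight has $\theta$-component $-(R/r)\sin\psi$. Therefore
$\delta\dot h=rb-R\,(a_{\rm fit}-a)\sin\psi$, whose annual mean is $rb+RA_1/2$
by Eq.~(\ref{afit}). The mean of $\delta h$ is $r^2\dot Y+2hX/r$. Multiplying by
$\omega^2R$, we obtain
\begin{equation}
\frac{d}{dt}\left(r^2\dot A_1\right)-\frac{\omega^2R^2}{2}A_1
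+\frac{2h}{R}\frac{d}{dt}\left(rA_2\right)=\omega^2R\,r\,b .
\label{E1}
\end{equation}
Thus $A_2$ determines $\sigma$, the two amplitudes together determine $b$, and
the mean of $a_{\rm fit}$ then determines $a$. {\it The three functions are
separately observable.} Neither amplitude equation contains $a(t)$, which is why
no thermal model is needed.

Between January 1987 and July 1998 Pioneer 10 moved from 40.0 to 70.5 AU. Its
orbit had semi-major axis $-6.908$ AU and eccentricity 1.7336 \cite{a02}, so
$h=23.4$ AU$^2$/yr, and $r(t)$ was linear to 0.4\%. We write
\[
t=t_0+Hx,\qquad r=r_0y,\qquad y=1+\kappa x,\qquad -1\le x\le1,
\]
with $t_0=1992.8$, $H=5.775$ yr, $r_0=55.25$ AU and $v=\dot r=2.641$ AU/yr. The
dimensionless constants are
\[
\kappa=\frac{vH}{r_0}=0.276,\quad K^2=\frac{\omega^2R^2}{v^2}=5.66,\quad
\phi=\frac{K^2\kappa^2}{2}=0.2157,\quad J=\frac{h}{Rv}=8.86 .
\]
With a prime for $d/dx$, Eqs.~(\ref{E2}) and (\ref{E1}) become
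\begin{eqnarray}
(y^2A_2)'&=&2\phi\,\sigma/H, \label{F2}\\
(y^2A_1')'-\phi A_1+2J\kappa\,(yA_2)'&=&2\phi\,(r_0/R)\,y\,b . \label{F1}
\end{eqnarray}
We denote the average over the arc by $\langle\cdot\rangle$, and put
$\|F\|^2=\langle F^2\rangle$ and ${\cal A}^2=\|A_1\|^2+\|A_2\|^2$. The periodic
part of Eq.~(\ref{afit}) has rms value ${\cal A}/\sqrt2$.

These equations are the leading order of an expansion. We have neglected the
following.

i) {\sf Higher orders in $R/r$.} They are of relative size 2.5\%. This covers
the periodic part of $\delta\theta$, which enters Eq.~(\ref{drho}) only at order
$(R/r)^2$.

ii) {\sf The Earth's eccentricity.} It mixes the two harmonics at the 3\% level.

iii) {\sf Derivatives of the amplitudes.} First derivatives produce $\cos\psi$
and $\sin2\psi$ terms in Eq.~(\ref{afit}). These are orthogonal to the terms
kept and can only add to the variance. Second derivatives matter at about 1\%
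or less.

iv) {\sf The $3^\circ$ latitude of Pioneer 10.} An error in latitude also gives
a $\cos\psi$ term, and it leaks into $A_2$ only at relative order $R/r$.

v) {\sf The mean residual.} It adds to $\sigma$, but is below 0.1 cm/s, against
the tens of cm/s that concern us.

The coefficients below should therefore be good to about 5\%.

\subsection{Could the annual term be produced by the fit?}

Put $\sigma=b=0$. Eqs.~(\ref{F2}) and (\ref{F1}) still have a three-parameter
family of solutions, corresponding to the initial values of $X$, $Y$ and
$\dot Y$. All of them give the same Doppler data. Those with $A_2=0$ are
\begin{equation}
A_1=c_+\,r^{s_+}+c_-\,r^{s_-},\qquad s(s+1)=K^2/2,\qquad
s_+=1.26,\quad s_-=-2.26 .
\end{equation}
The second mode is an annual sinusoid whose amplitude falls by a factor of 3.6
over the arc. An amplitude of $1.6\times10^{-8}$ cm/s$^2$, the size reported in
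Ref.~\cite{a02}, requires only $Y=2.7\times10^{-8}$, or 160 km at 40 AU.

We conclude that a damped annual term in a freely fitted line-of-sight
acceleration need not be a force. For the same reason, a valid test must use
only those combinations of $A_1$ and $A_2$ that the initial state cannot change.
We now construct them.

\section{Influence of a frequency shift in the signal}

\subsection{A shift of arbitrary form.}

Define the weighted mean shift $\bar\sigma=\frac32\langle(1-x^2)\sigma\rangle$.
Multiply Eq.~(\ref{F2}) by $1-x^2$ and integrate by parts. The end terms vanish,
and
\[
\bar\sigma=\frac{3H}{2\phi}\,\langle xy^2A_2\rangle .
\]
Since $\langle x^2y^4\rangle=\frac13+\frac65\kappa^2+\frac17\kappa^4=0.4256$,
the Cauchy--Schwarz inequality gives
\begin{equation}
|\bar\sigma|\le(26.2\ {\rm yr})\,\|A_2\| .
\label{B0}
\end{equation}
Equality holds for $A_2\propto xy^2$, so the constant is the best possible.
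Nothing has been assumed about $a$, $b$ or the shape of $\sigma$. In effect,
Eq.~(\ref{B0}) compares the Doppler speed with the rate of change of the
parallax distance.

\subsection{A shift that grows with distance.}

Now let $\sigma=d\,r/v$, which mimics a constant acceleration $d$. This describes
a shift that accumulates along the signal path. It also describes one that has
grown steadily since launch, because the line $r(t)$ extrapolates to zero within
0.3 yr of the launch date. (Replacing $r$ by $\rho$ only replaces $Y$ by
$Y-d/(v\omega)$ in the definition of $A_1$, and leaves Eq.~(\ref{E1})
unchanged.)

i) {\sf The half-year term.} Eq.~(\ref{F2}) integrates to
\begin{equation}
A_2=\frac{K^2}{2}\left(d-\frac{C}{y^2}\right),
\label{A2}
\end{equation}
where $C$ is set by the fitted initial distance. We have
\[
m_2=\langle y^{-2}\rangle=\frac1{1-\kappa^2},\qquad
m_4=\langle y^{-4}\rangle=\frac{1+\kappa^2/3}{(1-\kappa^2)^3}.
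\]
Put $C=(m_2/m_4)\,d+\Delta=0.832\,d+\Delta$. Completing the square gives
\begin{equation}
\|A_2\|^2=\frac{K^4\kappa^2}{3+\kappa^2}\,d^2+\frac{K^4m_4}{4}\,\Delta^2
=(0.891\,d)^2+(3.23\,\Delta)^2 .
\label{N2}
\end{equation}
Hence, whatever the initial state and whatever $b$,
\begin{equation}
\|A_2\|\ge0.89\,|d| .
\label{B1}
\end{equation}

ii) {\sf The annual term.} Inserting Eq.~(\ref{A2}) in Eq.~(\ref{F1}) gives
\[
(y^2A_1')'-\phi A_1=-2J\phi\left(d+\frac{C}{y^2}\right)+2\phi\,\frac{r_0}{R}\,y\,b .
\]
Let $P=(1-x^2)^2$. Multiply by $P/y$, which vanishes with its derivative at both
ends, and integrate twice by parts. Because $\left(y^2(P/y)'\right)'=yP''$, the
result is
\begin{equation}
\langle WA_1\rangle=-2J\phi\left(d\,\langle P/y\rangle+C\,\langle P/y^3\rangle\right)
+\frac{16}{15}\,\phi\,\frac{r_0}{R}\,\bar b ,
\label{mom}
\end{equation}
where $W=yP''-\phi P/y$ and $\bar b=\langle Pb\rangle/\langle P\rangle$. The
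initial angle and angular rate have dropped out. The averages are
\begin{eqnarray*}
\langle P/y\rangle&=&\frac{8}{15}\left(1+\frac{\kappa^2}{7}+\frac{\kappa^4}{21}+\dots\right)=0.5393,\\
\langle P/y^3\rangle&=&\frac{8}{15}\left(1+\frac{6\kappa^2}{7}+\frac{5\kappa^4}{7}+\dots\right)=0.5705,\\
\|W\|^2&=&\frac{64}{5}+\frac{704}{105}\,\kappa^2+\frac{256}{105}\,\phi
+\phi^2\langle P^2/y^2\rangle=13.86,
\end{eqnarray*}
with $\langle P^2/y^2\rangle=0.415$. The Cauchy--Schwarz inequality applied to
Eq.~(\ref{mom}) now gives
\begin{equation}
\|A_1\|\ge|0.554\,d+0.586\,C-3.41\,\bar b|=|1.041\,d+0.586\,\Delta-3.41\,\bar b| .
\label{N1}
\end{equation}
The term $-\phi A_1$ in Eq.~(\ref{F1}) is the torque of the fitted annual
acceleration. It is absent if that acceleration is taken toward the Sun, and
only partly present if maneuvers alone are fitted. Either change alters $\|W\|$
by at most 2\%.

iii) {\sf Both terms together.} The minimum over $\Delta$ of
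$(Z+\alpha\Delta)^2+(\beta\Delta)^2$ is $Z^2\beta^2/(\alpha^2+\beta^2)$. So
Eqs.~(\ref{N2}) and (\ref{N1}) imply
\begin{equation}
{\cal A}^2\ge(0.891\,d)^2+(1.024\,d-3.36\,\bar b)^2 .
\label{B2}
\end{equation}
For forces along the line of sight this is
\begin{equation}
{\cal A}\ge1.35\,|d| .
\label{B3}
\end{equation}

We conclude that such a shift cannot be fitted as a force without creating
periodic terms whose combined amplitude exceeds the acceleration that it mimics.

\subsection{Could a sideways force hide the shift?}

By Eq.~(\ref{B2}), cancelling the annual term takes $\bar b\approx0.3\,d$. For
$d=a_P$ this is an unmodeled transverse acceleration of $2.7\times10^{-8}$
cm/s$^2$, sustained on average for a decade. Projecting Eq.~(\ref{B2}) on the
vector $(0.891,\,1.024)$ gives, more generally,
\begin{equation}
|d|\le0.74\,{\cal A}+1.9\,|\bar b| .
\end{equation}
Here $\bar b$ includes any sideways errors of the maneuvers. But
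Eqs.~(\ref{B0}) and (\ref{B1}) do not contain $b$ at all. A sideways force can
remove the annual term, but the half-year term remains.

\section{Results for Pioneer 10}

We estimate the permitted size of the periodic terms in two ways. Accelerations
in this section are in units of $10^{-8}$ cm/s$^2$.

i) {\sf The fitted accelerations.} Ref.~\cite{t99} found no variation of the
acceleration from 40 to 60 AU at a sensitivity of 2. The periodic term that it
reports in the 50-day averages for 1987--1998 is the annual one. Its amplitude
is about 1.6, and is much smaller after 1992 \cite{a02}. Averaging over 50 days
preserves 97\% of an annual term and 88\% of a half-year term, so it would hide
neither. We adopt
\begin{equation}
{\cal A}\le2 ,
\label{ceil}
\end{equation}
which leaves room for a half-year term of amplitude 1.2 on top of an undamped
annual term of 1.6. By contrast, $d=a_P$ would require ${\cal A}\ge11.8$.

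ii) {\sf The post-fit residuals.} Table III of Ref.~\cite{t12} provides a check
that does not use those averages. It lists the rms Doppler residual for fixed
recoil efficiencies of the generator heat and the electrical heat. The equally
spaced pairs $(0.0096,\,0.295)$, $(0.0120,\,0.369)$ and $(0.0144,\,0.443)$ give
10.80, 7.11 and 4.62 mHz. In a linear least-squares problem the squared residual
is quadratic in such a parameter. One step therefore corresponds to
\[
\left[{\textstyle\frac12}\left(10.80^2-2\times7.11^2+4.62^2\right)\right]^{1/2}
=4.29\ {\rm mHz}.
\]
With mid-arc powers of 2.1 kW and 80 W, one step is 11 W of directed power, or an
acceleration of 1.49 for a mass of 246 kg. The whole best-fit residual, 4.45 mHz,
is thus equivalent to an unmodeled smooth acceleration of 1.55.

Fitted maneuvers remove the mean velocity in each interval between them. In an
interval of length $L$, a constant acceleration $a$ leaves a variance
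$a^2L^2/12$. A sinusoid of amplitude $A$ and angular frequency $\nu$ leaves, on
average over its phase, $\frac12g^2A^2L^2/12$, where
\[
g^2=\frac{3}{z^2}\left(1-\frac{\sin^2z}{z^2}\right),\qquad z=\frac{\nu L}{2}.
\]
The maneuvers were about five months apart \cite{a02}. Taking six months gives
$g=0.85$ for the annual term and $g=0.55$ for the half-year term. We weight
Eqs.~(\ref{N1}) and (\ref{N2}) with these factors and minimize over $\Delta$ as
before. The equivalent smooth acceleration is then at least $0.695\,|d|$ for
$\bar b=0$, and at least $0.347\,|d|$ for any $b$. In the first case $d=a_P$
would leave about 17 mHz, four times the entire observed residual. This check
treats the weight of the fit as spread evenly over 1987--1998, and it counts all
of the noise as signal.

The resulting upper limits on $|d|$ are:
\begin{center}
\begin{tabular}{lcc}
\hline
Input & Forces along the line of sight & Any sideways force\\
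\hline
Fitted accelerations, Eq.~(\ref{ceil}) & 1.5 \ (17\% of $a_P$) & 2.3 \ (26\%)\\
Entire post-fit residual & 2.3 \ (26\%) & 4.5 \ (51\%)\\
\hline
\end{tabular}
\end{center}
Every entry excludes $d=a_P$. For a shift of arbitrary form, Eqs.~(\ref{B0}) and
(\ref{ceil}) give
\begin{equation}
|\bar\sigma|\le17\ {\rm cm/s}.
\end{equation}
A purely apparent anomaly would have reached $\bar\sigma=57$ cm/s if present
since launch, and 36 cm/s if it began only at 20 AU. Both are excluded.

The JPL thermal budget leaves a remainder of $(20\pm26)$\% for all other causes
\cite{t12}. For a shift of the signal, our limit of 17\% is well below the 46\%
that this allows at one standard deviation. It is not as small as the formal
error of Ref.~\cite{modenini}, but it is independent of every assumption about
heat flow and coatings.

Three qualifications apply.

i) The inequalities of Section 3 are derived results, but Eq.~(\ref{ceil}) is
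our reading of published summaries. The limits scale in proportion to it and
carry no confidence level. We also assume that no real periodic effect happens
to cancel the predicted terms.

ii) The test responds to the shift that has accumulated, and hardly at all to
its rate. A drift that passes through zero near 1993 escapes it. This may be why
the time models of Ref.~\cite{t99} fitted the Doppler data, although their
epochs are not given there.

iii) We assume that the published fits did not subtract a large constant Doppler
bias. Ref.~\cite{t99} mentions bias among its modeled effects without quoting a
value. To absorb a shift of 57 cm/s the bias would have to be about 9 Hz, and we
know of no analysis that reports one.

For the full arc from 18 to 80 AU, the same formulas raise the coefficient in
Eq.~(\ref{B3}) to about 3.7. If Eq.~(\ref{ceil}) holds there too, the limit
falls to 6\%. Establishing this requires the residuals themselves, and we do not
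claim it. Subject to the qualifications above, the existing fits already show
that most of the anomaly of Pioneer 10 was a real loss of speed.

\begin{thebibliography}{99}
\bibitem{a98} J.~D. Anderson et al., Phys. Rev. Lett. {\bf 81}, 2858 (1998).
\bibitem{t99} S.~G. Turyshev, J.~D. Anderson, P.~A. Laing, E.~L. Lau, A.~S. Liu
and M.~M. Nieto, XXXIVth Rencontres de Moriond (1999), gr-qc/9903024.
\bibitem{a02} J.~D. Anderson et al., Phys. Rev. D {\bf 65}, 082004 (2002).
\bibitem{ranada} A.~F. Ra\~nada, Found. Phys. {\bf 34}, 1955 (2004).
\bibitem{kopeikin} S.~M. Kopeikin, Phys. Rev. D {\bf 86}, 064004 (2012).
\bibitem{t11} S.~G. Turyshev, V.~T. Toth, J. Ellis and C.~B. Markwardt,
Phys. Rev. Lett. {\bf 107}, 081103 (2011).
\bibitem{rievers} B. Rievers and C. L\"ammerzahl, Ann. Phys. (Berlin)
{\bf 523}, 439 (2011).
\bibitem{francisco} F. Francisco, O. Bertolami, P.~J.~S. Gil and J. P\'aramos,
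Phys. Lett. B {\bf 711}, 337 (2012).
\bibitem{t12} S.~G. Turyshev, V.~T. Toth, G. Kinsella, S.-C. Lee, S.~M. Lok and
J. Ellis, Phys. Rev. Lett. {\bf 108}, 241101 (2012), arXiv:1204.2507.
\bibitem{modenini} D. Modenini and P. Tortora, Phys. Rev. D {\bf 90}, 022004
(2014), arXiv:1311.4978.
\bibitem{olsen} \O. Olsen, Astron. Astrophys. {\bf 463}, 393 (2007).
\bibitem{levy} A. Levy et al., Adv. Space Res. {\bf 43}, 1538 (2009).
\bibitem{hamilton} T.~W. Hamilton and W.~G. Melbourne, JPL Space Programs
Summary 37-39, Vol.~III, 18 (1966).
\bibitem{backer} D.~C. Backer and R.~W. Hellings, Annu. Rev. Astron. Astrophys.
{\bf 24}, 537 (1986).
\end{thebibliography}
\end{document}
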